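\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{notation}[definition]{Notation}
\newtheorem*{remark*}{Remark}

\begin{document}
\title[Knots with trivial coloured Alexander invariants]{Knots with trivial coloured Alexander invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coloured Alexander polynomials $\Phi_N$, $N\geq 2$, are non-semisimple quantum invariants which generalise the Alexander polynomial. We prove that no finite collection of them detects the unknot: for every $n$ we construct non-trivial knots with $\Phi_2=\dots=\Phi_n=1$. We also show that the invariants of different colours $N\geq 3$ are independent of each other. Finally, we construct non-trivial knots whose coloured Jones polynomials are all trivial to any prescribed order at any finite set of roots of unity.
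\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Alexander polynomial does not detect the unknot, and the reason is classical. It does not change when null-homologous strands are tied into a knot, so every untwisted Whitehead double has trivial Alexander polynomial.

Akutsu, Deguchi and Ohtsuki \cite{ADO} placed this polynomial at the start of a sequence of invariants $\Phi_N(L,\lambda)$, $N\geq2$, obtained from $U_q(sl(2))$ at the root of unity $\xi=e^{\pi i/N}$. The sequence contains the Kashaev invariants \cite{Ka,MM}, which are conjectured to recover the simplicial volume. By a theorem of Willetts \cite{Wi}, the whole sequence carries the same information about a knot as the coloured Jones polynomials.

A central problem is to understand what each $\Phi_N$ knows about the topology of the knot complement. Ito \cite{Ito} expressed it through truncated Lawrence representations, and Anghel \cite{An} described it as an intersection pairing in a covering of a configuration space. L\'opez-Neumann and van der Veen proved that its degree bounds the genus and that its top coefficient obstructs fibredness \cite{LV1,LV2}; see also \cite{LV3}. These obstructions are stronger than those given by the Alexander polynomial. This leads to the basic question of whether some $\Phi_N$ is strong enough to detect the unknot.

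The usual ways of producing knots with trivial invariants do not answer it. In a semisimple theory at a root of unity a full twist has finite order, so one can insert twists without changing the invariant. In the non-semisimple theory the full twist has infinite order, which is one of its main features \cite{BCGP}. Iterated commutators give knots with trivial finite type invariants up to a given degree \cite{Oh,St}, but $\Phi_N$ is not of finite type. Whitehead doubling alone also fails, since the Kashaev invariants of doubles can grow exponentially \cite{Zh}.

We show that the answer is negative for every $N$, and even for any finite set of colours taken together. We use the cabling formula of Morton \cite{Mo}, which was applied at roots of unity in \cite{vdV,LT}, and Habiro's cyclotomic expansion \cite{Ha}. The fact that a knot acts on projective modules through derivatives of its coloured Jones polynomials goes back to J.~Murakami and Nagatomo \cite{MN,Mu}.

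\subsection*{Description of the tools}
We write $K_{p,s}$ for the $(p,s)$-cable of a knot $K$, which winds $p$ times along $K$, and $\Wh(K)$ for its untwisted Whitehead double. We write $J_K(m)$ for the normalised coloured Jones polynomial associated to the $m$-dimensional representation.

\subsection*{I. An additive invariant}
If $m\equiv1 \pmod{2N}$, then $J_K(m)$ takes the value $1$ at the root of unity. For all these colours its first derivative is governed by a single number
$$\ell_N(K)\in\Z[\xi^2],$$
which is additive under connected sum.

\subsection*{II. Cabling}
If $4N$ divides $p$, the cabling formula for $K_{p,\pm1}$ involves only the colours of $K$ which are congruent to $1$ modulo $2N$. Hence $\ell_N(K)$ controls all colours of the cable to first order. The two signs give opposite first order terms, and these cancel in a connected sum.

\subsection*{III. Invisible knots}
If all unnormalised coloured Jones polynomials of a knot agree with those of the unknot to first order at the root of unity, then the knot acts as the identity on every module with integer weights. Null-homologous strands carry such a module, so tying them into this knot does not change $\Phi_N$.

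\subsection*{Main results}

\begin{theorem}({\bf Knots with trivial coloured Alexander invariants})\label{T:main}
Let $K$ be any knot, let $p$ be a positive integer, and put
$$\mathscr J=\big(K_{p,1}\ \#\ K_{p,-1}\big)_{p,1}.$$
For every $N\geq2$ such that $4N$ divides $p$, one has
$$\Phi_N(\Wh(\mathscr J),\lambda)=1,\qquad \forall\lambda\in\C.$$
More generally, let $L$ be a link and let $\eta$ be an unknot having linking number zero with each component of $L$. Then tying the strands of $L$ that pass through $\eta$ into the knot $\mathscr J$ does not change the $N^{th}$ multivariable coloured Alexander invariant of $L$.
\end{theorem}

\begin{corollary}\label{C:main}
For every $n$ there are infinitely many prime ribbon knots of genus one, with arbitrarily large simplicial volume, such that $\Phi_2=\Phi_3=\dots=\Phi_n=1$. In particular, no finite set of coloured Alexander invariants detects the unknot, determines the genus or fibredness, or bounds the simplicial volume from above.
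\end{corollary}

\begin{remark*}
The word ``finite'' is essential. For $1\leq m\leq N$, the value $\Phi_N(K,m-1)$ is the evaluation of $J_K(m)$ at the root of unity. So if $\Phi_N(K,\cdot)=1$ for infinitely many $N$, then all coloured Jones polynomials of $K$ are trivial. Any infinite set of colours therefore detects the unknot exactly when the full coloured Jones function does.
\end{remark*}

The same method allows us to prescribe the invariants for different colours separately. Let $\langle K\rangle_N$ denote the Kashaev invariant and let $\zeta_N=e^{2\pi i/N}$.

\begin{theorem}({\bf Independence of the colours})\label{T:indep}
For each $N\geq3$ there is a non-zero function $R_N(\lambda)$ with the following property. For every finite set $S\subset\{3,4,\dots\}$ there is an integer $M>0$ such that, for any choice of $a_N\in\Z[\zeta_N]$, $N\in S$, there exists a knot $J$ with
$$\langle J\rangle_N=1-Ma_N\quad\text{and}\quad \Phi_N(\Wh(J),\lambda)=1+Ma_NR_N(\lambda),\qquad\forall N\in S.$$
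In particular, for $N\geq3$ the invariant $\Phi_N$ is not determined by finitely many of the other coloured Alexander invariants.
\end{theorem}

Our last result extends the construction to all orders. It says that the unknot is not an isolated point for the topology of cyclotomic completion, even uniformly in the colour.

\begin{theorem}({\bf Triviality to all orders})\label{T:orders}
For every $n$ there is a non-trivial knot $K$ such that
$$J_K(m)\equiv1\quad\mod (1-q)(1-q^2)\cdots(1-q^n),\qquad\forall m\geq1.$$
\end{theorem}

We point out the limits of these results. All our examples are satellite knots, and we do not know whether a hyperbolic knot can have $\Phi_N=1$ for a given $N\geq3$. The cancellation we use is specific to $sl(2)$. We also make no claim about exact triviality of a coloured Jones polynomial at generic $q$.

\subsection*{Structure of the paper}
Section \ref{S:rep} collects the representation theory that we need, and Section \ref{S:ado} describes the coloured Alexander invariants of satellites. Section \ref{S:jones} studies coloured Jones polynomials near a root of unity and introduces $\ell_N$. In Section \ref{S:invisible} we give the criterion for a knot to be invisible. Theorem \ref{T:main} is proved in Section \ref{S:proof}, together with its consequence for $3$-manifolds. Sections \ref{S:indep} and \ref{S:orders} contain the proofs of Theorems \ref{T:indep} and \ref{T:orders}.

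\section{Representation theory of $U_q(sl(2))$ at roots of unity}\label{S:rep}

\begin{notation}
Let $v$ be a variable and $q=v^2$. We put
$$\{m\}=v^m-v^{-m},\qquad [m]=\frac{\{m\}}{\{1\}},\qquad \{m\}!=\{1\}\{2\}\cdots\{m\}.$$
For a fixed $N\geq1$ we write $\xi=e^{\pi i/N}$, $\xi^\lambda=e^{\pi i\lambda/N}$ and $\zeta=\xi^2$.
\end{notation}

\subsection{The unrolled quantum group}
In this section $N\geq2$ and $v=\xi$. We consider the quantum group with generators $E,F,K^{\pm1},H$, where $H$ commutes with $K$, and with relations
$$KE=\xi^2EK,\qquad KF=\xi^{-2}FK,\qquad [E,F]=\frac{K-K^{-1}}{\xi-\xi^{-1}},$$
$$[H,E]=2E,\qquad [H,F]=-2F,\qquad E^N=F^N=0.$$
Let $\cat_N$ be the category of finite dimensional modules on which $H$ is diagonalisable and $K=\xi^H$. It is a ribbon category, with pivotal element $K^{1-N}$ and $R$-matrix
$$R=\xi^{H\otimes H/2}\sum_{n=0}^{N-1}\xi^{n(n-1)/2}\frac{\{1\}^{2n}}{\{n\}!}E^n\otimes F^n.$$
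We denote its twist by $\theta$, and we use the following objects:
\begin{itemize}
\item $U_N^\lambda$, the $N$-dimensional Verma module of highest weight $\lambda\in\C$;
\item $S_i$, the simple module of highest weight $i$ and dimension $i+1$, for $0\leq i\leq N-1$;
\item $\C_{kN}$, the one-dimensional module of weight $kN$, for $k\in\Z$.
\end{itemize}

\begin{definition}
A module in $\cat_N$ is called integral if all its weights are integers.
\end{definition}

\begin{proposition}(\cite{CGP2})\label{P:facts}
The category $\cat_N$ has enough projective objects, and:
\begin{enumerate}
\item the simple integral modules are the modules $S_i\otimes\C_{kN}$;
\item the module $S_{N-1}=U_N^{N-1}$ is projective;
\item the endomorphism algebra of an indecomposable projective module has dimension at most two.
\end{enumerate}
\end{proposition}

\subsection{Integral modules}

\begin{lemma}\label{L:gen}
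Every integral module is a quotient of a finite direct sum of modules of the form
$$S_1^{\otimes r}\otimes\C_{kN},\qquad 0\leq r\leq 2N-2,\ \ k\in\Z.$$
\end{lemma}

\begin{proof}
Fix $0\leq i\leq N-1$. The tensor product of the highest weight vectors of $S_i$ and $S_{N-1-i}$ has weight $N-1$ and is killed by $E$. It defines a non-zero morphism $S_{N-1}\to S_i\otimes S_{N-1-i}$. Since $S_{N-1-i}$ is self-dual, we obtain a surjection
$$S_{N-1}\otimes S_{N-1-i}\otimes\C_{kN}\longrightarrow S_i\otimes\C_{kN},$$
whose source is projective. By induction on the length, every integral module is a quotient of a finite direct sum of these projective modules.

For $j\leq N-1$ the numbers $[1],\dots,[j]$ are non-zero, so the Jones--Wenzl projector makes $S_j$ a direct summand of $S_1^{\otimes j}$. Hence the projective module above is a direct summand of $S_1^{\otimes(2N-2-i)}\otimes\C_{kN}$.
\end{proof}

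\begin{lemma}\label{L:twist}
If $4N$ divides $p$, then $(\theta^p-\Id)^2=0$ on every integral module.
\end{lemma}

\begin{proof}
On a simple module of highest weight $\lambda\in\Z$, the twist acts by an integer power of $\xi^{1/2}$, which is a $4N^{th}$ root of unity. So $\theta^p-\Id$ is nilpotent on integral modules. By Proposition \ref{P:facts}(3), its square vanishes on the indecomposable projective ones. By naturality it vanishes on all quotients of their direct sums.
\end{proof}

\section{The ADO polynomial of a satellite}\label{S:ado}

All knots are oriented and carry the zero framing, and $U$ denotes the unknot.

\begin{notation}
For a knot $J$ and $X\in\cat_N$, let
$$z_J(X):X\longrightarrow X$$
be the Reshetikhin--Turaev operator of the $(1,1)$-tangle obtained by cutting $J$ open and colouring it with $X$.
\end{notation}

The family $z_J$ is a natural endomorphism of the identity functor of $\cat_N$. The operator $z_J(X_1\otimes\dots\otimes X_r)$ is the value of $r$ parallel copies of the tangle, coloured with $X_1,\dots,X_r$.

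\begin{definition}(The ADO invariant \cite{ADO})
The $N^{th}$ coloured Alexander invariant of a knot $K$ is defined by
$$z_K(U_N^\lambda)=\Phi_N(K,\lambda)\cdot\Id.$$
For a link, one colours the components with modules $U_N^{\lambda_i}$ and cuts one of them open. The invariant is the resulting scalar, multiplied by a normalising factor which depends only on the colours and on the linking matrix.
\end{definition}

Let $L$ be a link and let $\eta$ be an unknot in its complement, bounding a disc transverse to $L$. We write $L(\eta,J)$ for the link obtained by tying the strands that cross this disc into the knot $J$, with zero framing. It has the same linking matrix as $L$.

\begin{lemma}\label{L:infect}
Colour $L$ with Verma modules and suppose that $\eta$ has linking number zero with each component of $L$. Then there are an integral module $X$ and a linear form $\Lambda$ on $\operatorname{End}_{\cat_N}(X)$ such that, for every knot $J$, the coloured Alexander invariant of $L(\eta,J)$ equals $\Lambda(z_J(X))$.
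\end{lemma}

\begin{proof}
Let $X$ be the tensor product of the colours of the strands that cross the disc, where a colour is dualised if its strand crosses negatively. Each component contributes as many factors $U_N^{\lambda_i}$ as factors $(U_N^{\lambda_i})^*$, so all weights of $X$ are even integers.

Cut $L$ open away from the disc, and place a coupon on the strands that cross the disc. The value of this diagram is a linear form $\Lambda$ in the label of the coupon. Tying the strands into $J$ amounts to using the label $z_J(X)$.
\end{proof}

The double $\Wh(J)$ is the case where $L\cup\eta$ is the Whitehead link. Here $L$ is the unknot, so $\Lambda(\Id)=1$.

\section{Coloured Jones polynomials near roots of unity}\label{S:jones}

\subsection{Cyclotomic expansion and cabling}
We normalise $J_K(m)\in\Z[q^{\pm1}]$ so that $J_U(m)=1$, and we put $J_K(-m)=J_K(m)$. The unnormalised invariant is $[m]J_K(m)$. The Kashaev invariant is the value of $J_K(N)$ at $v=\xi$ \cite{MM}.

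\begin{theorem}(Habiro \cite{Ha})\label{T:habiro}
For every knot $K$ there are $C_k(K)\in\Z[q^{\pm1}]$, with $C_0(K)=1$, such that
$$J_K(m)=\sum_{k=0}^{|m|-1}C_k(K)\,\sigma_k(m),\qquad\text{where }\ \sigma_k(m)=\prod_{i=1}^k\{m+i\}\{m-i\}.$$
For the figure-eight knot $4_1$, all the $C_k$ are equal to $1$.
\end{theorem}

\begin{notation}
The deviation of $K$ from the unknot is
$$D_K(m)=[m]\,\big(J_K(m)-1\big).$$
\end{notation}

Morton's formula \cite{Mo,vdV} expresses the unnormalised invariants of $K_{p,s}$ linearly in terms of those of $K$. For $s=\pm1$, the cable $U_{p,s}$ is the unknot. Subtracting the formula for $U$ from the formula for $K$ gives, for $m\geq1$,
\begin{equation}\label{eq:cable}
D_{K_{p,s}}(m)=q^{sp(m^2-1)/4}\sum_{j=-(m-1)/2}^{(m-1)/2}q^{-sj(pj+1)}\,D_K(2pj+1).
\end{equation}
The index $j$ increases in steps of one. The opposite convention for chirality exchanges $s$ and $-s$, which does not affect our arguments.

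\subsection{Orders of triviality}
Fix $N\geq1$ and write $v=\xi e^h$. The symbol $O(h^k)$ refers to the order of vanishing at $h=0$, for each fixed colour.

\begin{definition}
A knot $K$ is called $k$-trivial at $N$ if $D_K(m)=O(h^k)$ for all $m$. It is called weakly $k$-trivial at $N$ if this holds for all integers $m\equiv1\pmod{2N}$.
\end{definition}

For $m\equiv1\pmod{2N}$ the factor $[m]$ does not vanish at $\xi$. So weak $k$-triviality means that $J_K(m)=1+O(h^k)$ for these colours.

\begin{lemma}\label{L:spread}
Every knot is weakly $1$-trivial at $N$. If $K$ is weakly $k$-trivial at $N$ and $4N$ divides $p$, then $K_{p,\pm1}$ is $k$-trivial at $N$.
\end{lemma}

\begin{proof}
For $k\geq1$ the product $\sigma_k(m)$ contains the factor $\{m-1\}$, which vanishes at $\xi$ when $m\equiv1\pmod{2N}$. This proves the first statement. The second follows from \eqref{eq:cable}: since $2j$ is an integer, every colour $2pj+1$ is congruent to $1$ modulo $2N$.
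\end{proof}

\subsection{The additive invariant}
For the rest of this section $N\geq2$.

\begin{definition}
We put $\ell_2(K)=0$ and, for $N\geq3$,
$$\ell_N(K)=2(\zeta-\zeta^{-1})\sum_{k=1}^{N-2}C_k(K)\big|_{q=\zeta}\ \prod_{i=2}^k\big(\zeta+\zeta^{-1}-\zeta^i-\zeta^{-i}\big)\ \in\Z[\zeta].$$
\end{definition}

\begin{proposition}\label{P:ell}
For every knot $K$ and every $m\equiv1\pmod{2N}$,
\begin{equation}\label{eq:ell}
J_K(m)=1+(m-1)\,\ell_N(K)\,h+O(h^2).
\end{equation}
The invariant $\ell_N$ is additive under connected sum, and $\ell_N(4_1)\neq0$ for $N\geq3$.
\end{proposition}

\begin{proof}
For $m=1$ there is nothing to prove, so we may assume $|m|\geq2N-1$. We have $\{m-1\}=2(m-1)h+O(h^2)$. At $h=0$ the other factors of $\sigma_k(m)$ take the values
$$\{m+1\}=\zeta-\zeta^{-1},\qquad \{m+i\}\{m-i\}=\zeta+\zeta^{-1}-\zeta^i-\zeta^{-i}.$$
If $k\geq N-1$, then $\sigma_k(m)$ contains the second vanishing factor $\{m+N-1\}$, and it contributes only $O(h^2)$. So \eqref{eq:ell} follows from Theorem \ref{T:habiro}.

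Additivity follows from \eqref{eq:ell} and from $J_{K\#K'}(m)=J_K(m)J_{K'}(m)$. Finally, for $2\leq i\leq N-2$ we have $\cos(2\pi/N)>\cos(2\pi i/N)$, so every term of the sum defining $\ell_N(4_1)$ is positive.
\end{proof}

\begin{notation}
The character of the $m$-dimensional representation is
$$\chi_m(z)=\sum_{j=-(m-1)/2}^{(m-1)/2}z^{2j}=\frac{z^m-z^{-m}}{z-z^{-1}}.$$
We write $\dot f=z\,\frac{df}{dz}$, and we put $c_N=\frac{\zeta+1}{\zeta-1}$.
\end{notation}

\begin{proposition}(Cables to first order)\label{P:first}
Suppose that $4N$ divides $p$ and let $s=\pm1$. For every knot $K$ and all $m\geq1$,
\begin{equation}\label{eq:first}
D_{K_{p,s}}(m)=-s\,p\,\ell_N(K)\,\dot\chi_m(\xi)\,h+O(h^2).
\end{equation}
Consequently
\begin{equation}\label{eq:eigen}
\ell_N(K_{p,s})=-s\,p\,c_N\,\ell_N(K),\qquad \langle K_{p,s}\rangle_N=1-s\,p\,\ell_N(K).
\end{equation}
\end{proposition}

\begin{proof}
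At $h=0$ we have $q^{p/4}=1$ and $[2pj+1]=1$. By \eqref{eq:ell},
$$D_K(2pj+1)=2pj\,\ell_N(K)\,h+O(h^2).$$
So the right hand side of \eqref{eq:cable} equals
$$p\,\ell_N(K)\,h\sum_j2j\,\xi^{-2sj}+O(h^2)=p\,\ell_N(K)\,\dot\chi_m(\xi^{-s})\,h+O(h^2).$$
Since $\dot\chi_m(z^{-1})=-\dot\chi_m(z)$, this is \eqref{eq:first}.

Next, we have
$$\dot\chi_m(z)=m\,\frac{z^m+z^{-m}}{z-z^{-1}}-\chi_m(z)\,\frac{z+z^{-1}}{z-z^{-1}}.$$
For $m\equiv1\pmod{2N}$ this gives $\dot\chi_m(\xi)=(m-1)c_N$. Comparing with \eqref{eq:ell}, we get the first formula in \eqref{eq:eigen}. For the second, divide \eqref{eq:first} with $m=N$ by $[N]=\dot\chi_N(\xi)h+O(h^2)$, noting that $\dot\chi_N(\xi)\neq0$.
\end{proof}

\section{Invisible knots}\label{S:invisible}

Let $N\geq2$. If a knot $J$ is $1$-trivial at $N$, we define numbers $d_m(J)$ by
$$D_J(m)=d_m(J)\,h+O(h^2).$$

\begin{theorem}(Action on integral modules)\label{T:invisible}
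Let $J$ and $J'$ be $1$-trivial at $N$, and suppose that there is $t\in\C$ with $d_m(J)=t\,d_m(J')$ for all $m$. Then
\begin{equation}\label{eq:prop}
z_J(X)-\Id=t\,\big(z_{J'}(X)-\Id\big)
\end{equation}
for every integral module $X$. In particular, if $J$ is $2$-trivial at $N$, then $z_J(X)=\Id$ for every integral module $X$.
\end{theorem}

\begin{proof}
{\bf Strategy.} We compute $z_J$ on the modules of Lemma \ref{L:gen} by deforming them to generic $v$, and then we use naturality.

\medskip\noindent{\bf Step 1-Tensor powers of $S_1$.}
Let $0\leq r\leq2N-2$ and let $V$ be the two-dimensional representation of the generic quantum group. The $r$ parallel copies of the cut knot $J$ define an operator $Z_J$ on $V^{\otimes r}$, whose entries are Laurent polynomials in $v^{1/2}$.

The value of $Z_J$ at $h=0$ is $z_J(S_1^{\otimes r})$. Indeed, the two braidings agree, and the pivotal elements $K$ and $K^{1-N}$ differ on $S_1$ by a sign. This sign is raised to the rotation number of each strand. That number has the parity of the writhe, so it is even for a diagram of writhe zero.

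Let $e_m$ be the projection of $V^{\otimes r}$ onto its isotypic component of dimension $m$, where $1\leq m\leq r+1$ and $m\equiv r+1\pmod2$. Then
$$Z_J-\Id=\sum_mD_J(m)\,\frac{e_m}{[m]}.$$
We claim that $e_m/[m]$ has at most a simple pole at $h=0$. The Casimir element $\Omega=\{1\}^2FE+vK+v^{-1}K^{-1}$ acts on $V^{\otimes r}$ with Laurent polynomial entries, and its eigenvalue on the image of $e_m$ is $v^m+v^{-m}$. Hence
$$e_m=\prod_{m'\neq m}\frac{\Omega-v^{m'}-v^{-m'}}{\{\frac{m+m'}2\}\{\frac{m-m'}2\}}.$$
Both $m$ and $m'$ lie between $1$ and $2N-1$. So a denominator vanishes at $h=0$ only when $m+m'=2N$, and then it has a simple zero. Thus $e_m$ has at most a simple pole, and $e_N$ has none. On the other hand, $[m]$ vanishes only for $m=N$, again simply. This proves the claim.

Let $\rho_m$ be the coefficient of $h^{-1}$ in $e_m/[m]$. It does not depend on the knot, and
$$z_J(S_1^{\otimes r})-\Id=\sum_md_m(J)\,\rho_m.$$
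This proves \eqref{eq:prop} for $X=S_1^{\otimes r}$.

\medskip\noindent{\bf Step 2-The one-dimensional factor.}
We show that
$$z_J(S_1^{\otimes r}\otimes\C_{kN})=z_J(S_1^{\otimes r})\otimes\Id.$$
The left hand side is the value of two parallel copies of the cut knot. Since $E$ and $F$ act as zero on $\C_{kN}$, the double braiding of the two colours is the scalar $\xi^{kNH}=(-1)^{kr}$. We can therefore lift the second copy above the first by crossing changes. This multiplies the value by $(-1)^{kr}$ raised to the linking number of the two copies, which is zero.

In the same way, crossing changes show that a knot coloured with a one-dimensional module acts by the twist raised to its framing. The framing is zero, so the second copy contributes the identity.

\medskip\noindent{\bf Step 3-Naturality.}
Both sides of \eqref{eq:prop} are natural endomorphisms of the identity functor. They agree on the modules $S_1^{\otimes r}\otimes\C_{kN}$ with $r\leq2N-2$, hence on quotients of direct sums of these. By Lemma \ref{L:gen} they agree on every integral module. The last statement is the case $t=0$.
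\end{proof}

\section{Knots with trivial coloured Alexander invariants}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $N\geq2$ be such that $4N$ divides $p$.

\medskip\noindent{\bf Step 1-Cancellation.}
By additivity and \eqref{eq:eigen},
$$\ell_N(K_{p,1}\#K_{p,-1})=-p\,c_N\,\ell_N(K)+p\,c_N\,\ell_N(K)=0.$$
So $K_{p,1}\#K_{p,-1}$ is weakly $2$-trivial at $N$, by \eqref{eq:ell}.

\medskip\noindent{\bf Step 2-Passing to all colours.}
By Lemma \ref{L:spread}, its cable $\mathscr J$ is $2$-trivial at $N$. Theorem \ref{T:invisible} gives $z_{\mathscr J}(X)=\Id$ for every integral module $X$.

\medskip\noindent{\bf Step 3-Satellites.}
By Lemma \ref{L:infect}, the invariant of $L(\eta,\mathscr J)$ is $\Lambda(\Id)$, which is the invariant of $L(\eta,U)=L$. For the Whitehead link this says that $\Phi_N(\Wh(\mathscr J),\lambda)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
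Take $p=4\cdot n!$, and let $K$ be a connected sum of copies of the stevedore knot, which is hyperbolic and ribbon.

The knot $\Wh(\mathscr J)$ is an iterated satellite of $K$, so it is non-trivial. Its simplicial volume is at least that of $K$ \cite{So}, and this tends to infinity with the number of copies. A non-trivial Whitehead double has genus one, and is therefore prime. It is not fibred, because its Alexander polynomial is trivial. Finally, the $(p,\pm1)$-cable patterns and the Whitehead pattern are unknotted in $S^3$, so they take ribbon knots to ribbon knots, and so does connected sum.
\end{proof}

The same knots are invisible to the $3$-manifold invariants of Costantino, Geer and Patureau-Mirand \cite{CGP1}. These are defined when $4\nmid N$, for a closed $3$-manifold with a class $\omega\in H^1(\,\cdot\,;\C/2\Z)$. Suppose that the manifold is surgery on a link $L$ and that $\omega$ is non-integral on each meridian. Then the invariant is a linear combination of coloured Alexander invariants of $L$, with coefficients determined by $\omega$ and the linking matrix.

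\begin{corollary}
In this situation, with $\eta$, $\mathscr J$ and $N$ as in Theorem \ref{T:main}, the surgeries on $L$ and on $L(\eta,\mathscr J)$ have the same invariant. In particular, for every $n$ there is an irreducible $3$-manifold which has the same invariants as $S^2\times S^1$, for all $N\leq n$ with $4\nmid N$ and all non-integral $\omega$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{T:main}. For the second, take $0$-surgery on a knot from Corollary \ref{C:main}. It is irreducible by Gabai's theorem \cite{Ga}.
\end{proof}

\section{Independence of the colours}\label{S:indep}

\subsection{Patterns}
Let $P$ be a pattern in the solid torus. Colouring $P$ with the $c$-dimensional representation gives an element of the Kauffman bracket skein module of the solid torus. Expanding it in the Chebyshev basis, we get finitely many coefficients $b_a\in\Z[v^{\pm1/2}]$ such that
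$$[c]\,J_{P(J)}(c)=\sum_ab_a\,[a]\,J_J(a)\qquad\text{for every knot }J.$$
We record them in the polynomial $w_{P,c}(z)=\sum_ab_a\chi_a(z)$. The link formed by $P$ and a meridian of the solid torus, coloured with the $b$-dimensional representation, has unnormalised invariant $[b]\,w_{P,c}(v^b)$.

We regard $D_J$ as a linear form on such polynomials, by setting $D_J(\chi_a)=D_J(a)$. If $P(U)$ is the unknot, then
\begin{equation}\label{eq:pattern}
D_{P(J)}(c)=D_J(w_{P,c}).
\end{equation}

We need two known formulas.

\begin{proposition}(\cite[Section 14]{Ha}, \cite{Ma})\label{P:whitehead}
The unnormalised invariant of the Whitehead link, with colours of dimensions $c$ and $b$, is
$$[c][b]\sum_{k\geq0}u_k\,\frac{\{1\}\{k\}!}{\{2k+1\}!}\,\sigma_k(c)\,\sigma_k(b),$$
where $u_0=1$ and each $u_k$ is a power of $v$ up to sign.
\end{proposition}

\begin{proposition}(\cite{Wi,BH})\label{P:willetts}
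For a knot $K$, the invariant $\Phi_N(K,\lambda)$ is a polynomial in $y=x+x^{-1}$, where $x=\xi^{2\lambda+2}$, and
$$\Phi_N(K,\lambda)\equiv\sum_{k=0}^{N-1}C_k(K)\big|_{q=\zeta}\ \prod_{i=1}^k(y-\zeta^i-\zeta^{-i})\quad\mod\ x^N+x^{-N}-2.$$
\end{proposition}

The second statement is the reduction of the identity between Habiro's series at $q=\zeta$ and $\Phi_N(K,\lambda)/\Delta_K(x^N)$. The modulus has degree $N$ in $y$, and the products have degrees $0,1,\dots,N-1$. So $\Phi_N(K,\cdot)=1$ forces $C_k(K)|_{q=\zeta}=0$ for $1\leq k\leq N-1$.

\subsection{The double of a cable}

\begin{proposition}\label{P:double}
For each $N\geq3$ there is a non-zero function $R_N(\lambda)$ such that, for every knot $K$ and every $p$ divisible by $4N$,
$$\Phi_N(\Wh(K_{p,1}),\lambda)=1+p\,\ell_N(K)\,R_N(\lambda).$$
\end{proposition}

\begin{proof}
Let $J'$ be the $(4N,1)$-cable of the figure-eight knot, and put
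$$\kappa=4N\ell_N(4_1)\neq0,\qquad R_N(\lambda)=\frac{\Phi_N(\Wh(J'),\lambda)-1}{\kappa}.$$
By \eqref{eq:first}, the knots $J=K_{p,1}$ and $J'$ satisfy the hypothesis of Theorem \ref{T:invisible} with $t=p\,\ell_N(K)/\kappa$. Applying the linear form of Lemma \ref{L:infect} to \eqref{eq:prop} gives the formula.

It remains to show that $R_N\neq0$. Put
$$T_k(z)=\prod_{i=1}^k\big(z^2+z^{-2}-q^i-q^{-i}\big),$$
so that $T_k(v^b)=\sigma_k(b)$. Proposition \ref{P:whitehead} determines the polynomial of the Whitehead pattern at infinitely many values of $z$, and therefore
$$w_{\Wh,c}=[c]\sum_{k\geq0}u_k\,\frac{\{1\}\{k\}!}{\{2k+1\}!}\,\sigma_k(c)\,T_k.$$
By \eqref{eq:pattern} and the uniqueness of the cyclotomic expansion,
$$C_k(\Wh(J'))=u_k\,\frac{\{1\}\{k\}!}{\{2k+1\}!}\,D_{J'}(T_k),\qquad k\geq1.$$
Take $k=N-2$. Then $N\leq2k+1<2N$, so the fraction has a simple pole at $h=0$. By \eqref{eq:first} and linearity,
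$$D_{J'}(T_{N-2})=-\kappa\cdot2(\zeta-\zeta^{-1})\prod_{i=2}^{N-2}\big(\zeta+\zeta^{-1}-\zeta^i-\zeta^{-i}\big)\,h+O(h^2),$$
and the coefficient of $h$ is non-zero. Hence $C_{N-2}(\Wh(J'))$ does not vanish at $q=\zeta$. By Proposition \ref{P:willetts}, $\Phi_N(\Wh(J'),\cdot)\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:indep}]
Choose $p$ divisible by $4N$ for all $N\in S$, and consider the additive map
$$\ell=(\ell_N)_{N\in S}:\{\text{knots}\}\longrightarrow\prod_{N\in S}\Z[\zeta_N].$$
By \eqref{eq:eigen}, the two cabling operations multiply $\ell$ by $\pm\gamma$, where $\gamma=(p\,c_N)_{N\in S}$. Taking connected sums of iterated cables of the figure-eight knot, we see that the image of $\ell$ contains the group
$$G=\{\,f(\gamma)\,\ell(4_1)\ \mid\ f\in t\,\Z[t]\,\}.$$

For $N\geq3$ the number $c_N$ is non-zero, and $\zeta_N=(c_N+1)/(c_N-1)$. So the numbers $p\,c_N$ generate the fields $\Q(\zeta_N)$, and their minimal polynomials over $\Q$ are pairwise distinct and different from $t$. By the Chinese remainder theorem, evaluation at $\gamma$ maps $t\,\Q[t]$ onto $\prod_{N\in S}\Q(\zeta_N)$. All components of $\ell(4_1)$ are non-zero, so $G$ has finite index in $\prod_{N\in S}\Z[\zeta_N]$. Let $M_0$ be this index and put $M=pM_0$.

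Given $(a_N)$, choose a knot $K$ with $\ell_N(K)=M_0a_N$ for all $N\in S$, and put $J=K_{p,1}$. The two formulas of the theorem follow from \eqref{eq:eigen} and Proposition \ref{P:double}.

For the last statement, take $a_N=1$ for one colour $N$ and $a_{N'}=0$ for the other colours in $S$. Then $\Wh(J)$ has $\Phi_N\neq1$, while $\Phi_{N'}=1$ for those other colours. Its invariant $\Phi_2$ is trivial as well, because it is an untwisted double.
\end{proof}

\section{Triviality to all orders}\label{S:orders}

We now construct a satellite operation which raises the order of triviality by one.

\begin{definition}
Let $K_0\cup\beta\cup\eta$ be the Borromean rings. The component $\beta$ bounds a disc which misses $\eta$ and meets $K_0$ in two points of opposite signs. For $n\in\Z$, let $W_n$ be the pattern in the solid torus complementary to $\eta$ obtained from $K_0$ by $n$ full twists along this disc. For a knot $J$, put
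$$\mathscr Q_p(J)=\big(W_p(J)\ \#\ W_{-p}(J)\big)_{p,1}.$$
\end{definition}

Thus $W_n(J)$ is the untwisted double of $J$ with $n$ full twists in its clasp. The Brunnian property shows that $W_n(U)$ and $W_0(J)$ are unknots, for all $n$ and all $J$. For $n\neq0$ the pattern $W_n$ is not contained in a ball, so $\mathscr Q_p(J)$ is non-trivial whenever $J$ is.

\begin{lemma}\label{L:second}
Let $N\geq1$ and suppose that $4N$ divides $p$. For every colour $c$, all coefficients of
$$w_{W_p,c}+w_{W_{-p},c}-2w_{W_0,c}$$
vanish at $h=0$.
\end{lemma}

\begin{proof}
Colouring by $c$ is a linear combination of parallels, with integer coefficients. For $r$ parallel copies, $2r$ strands cross the disc bounded by $\beta$. Twisting $n$ times inserts there the $n^{th}$ power of the framed full twist $\theta$, regarded as an element of the Temperley--Lieb algebra on $2r$ strands. It is therefore enough to show that
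$$\theta^p+\theta^{-p}-2=\theta^{-p}(\theta^p-1)^2$$
vanishes in this algebra at $h=0$.

For $N=1$ the double braiding is trivial, and $\theta^p=1$. For $N\geq2$, the Temperley--Lieb algebra acts faithfully on $S_1^{\otimes2r}$ \cite{GW}, and $\theta$ acts as the twist of $\cat_N$, up to a sign which disappears in $\theta^p$. The claim follows from Lemma \ref{L:twist}.
\end{proof}

\begin{proposition}(Contraction)\label{P:contract}
Let $N\geq1$ and $k\geq0$, and suppose that $4N$ divides $p$. If $J$ is $k$-trivial at $N$, then $\mathscr Q_p(J)$ is $(k+1)$-trivial at $N$.
\end{proposition}

\begin{proof}
For $k=0$ this is Lemma \ref{L:spread}, so assume $k\geq1$. By \eqref{eq:pattern},
$$D_{W_{\pm p}(J)}(c)=O(h^k),\qquad D_J(w_{W_0,c})=D_{W_0(J)}(c)=0.$$
Together with Lemma \ref{L:second}, this gives
$$D_{W_p(J)}(c)+D_{W_{-p}(J)}(c)=D_J\big(w_{W_p,c}+w_{W_{-p},c}-2w_{W_0,c}\big)=O(h^{k+1}).$$
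Now let $m\equiv1\pmod{2N}$. Since $[m]$ does not vanish at $h=0$, we can write
$$J_{W_{\pm p}(J)}(m)=1+\delta_\pm,\qquad\text{with }\ \delta_\pm=O(h^k)\ \text{ and }\ \delta_++\delta_-=O(h^{k+1}).$$
As $2k\geq k+1$, the product $(1+\delta_+)(1+\delta_-)$ is $1+O(h^{k+1})$. So $W_p(J)\#W_{-p}(J)$ is weakly $(k+1)$-trivial at $N$, and Lemma \ref{L:spread} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:orders}]
Take $p=4\cdot n!$, and let $K$ be the result of applying $\mathscr Q_p$ to the trefoil $n+1$ times. This knot is non-trivial. Every knot is $0$-trivial, so by Proposition \ref{P:contract} the knot $K$ is $(n+1)$-trivial at every $N\leq n$.

The zeros of $[m]$ are simple. Hence $J_K(m)-1$ vanishes to order at least $n$ at $q=\zeta_N$, for all $m$ and all $N\leq n$. It has integer coefficients, so it is divisible by the $n^{th}$ power of each of the first $n$ cyclotomic polynomials. The product of these powers is a multiple of $(1-q)(1-q^2)\cdots(1-q^n)$.
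\end{proof}

\end{document}
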